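\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\title{Coxeter groups, free groups and K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Py's factorization theorem for homomorphisms from K\"ahler groups to Coxeter groups. The Davis complex and the Gromov--Schoen theory of harmonic maps to trees are replaced by a computation with words and by the Castelnuovo--de Franchis theorem.
\end{abstract}


\section{Introduction}

Fundamental groups of compact K\"ahler manifolds are called {\it K\"ahler groups}; the books~\cite{abckt,pybook} describe many of the restrictions that they satisfy. One such restriction, due to Py~\cite{py}, concerns their homomorphisms to Coxeter groups. In this note we derive it from classical facts about holomorphic $1$-forms and free groups.

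Let us fix the terminology. A {\it hyperbolic $2$-orbifold} $\Sigma$ is the quotient of the unit disc by a cocompact Fuchsian group, which is denoted by $\pi_1^{orb}(\Sigma)$. Equivalently, it is a compact Riemann surface with multiplicities attached to finitely many points, whose orbifold Euler characteristic is negative. A {\it fibration} $p:X\to\Sigma$ of a compact complex manifold is a surjective map with connected fibers which lifts to a holomorphic map from the universal cover of $X$ to the disc. It induces a homomorphism $p_\ast:\pi_1(X)\to\pi_1^{orb}(\Sigma)$. We write $G_{\rm ab}$ for the abelianization of a group $G$. Given two homomorphisms $f,f'$ defined on $G$, we say that $f$ {\it factors through} $f'$ when $\ker f'\subset\ker f$.

\begin{main}[Py]\label{kc}
Let $\varphi:\pi_1(X)\to W$ be a homomorphism, where $X$ is a compact K\"ahler manifold and $W$ is a Coxeter group. There exist a finite cover $X_0\to X$ and fibrations $p_i:X_0\to\Sigma_i$ $(1\le i\le N)$ onto hyperbolic $2$-orbifolds such that, on $\Gamma_0=\pi_1(X_0)$, the homomorphism $\varphi$ factors through the natural map
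$$\Gamma_0\to(\Gamma_0)_{\rm ab}\times\pi_1^{orb}(\Sigma_1)\times\cdots\times\pi_1^{orb}(\Sigma_N).$$
\end{main}

As shown in~\cite{py}, it follows that a cocompact lattice of ${\rm PU}(n,1)$, $n\ge2$, embeds neither in a Coxeter group nor in a right-angled Artin group.

The original proof makes a finite index subgroup of $W$ act on finitely many trees, built from the walls of the Davis complex, and applies the theorem of Gromov and Schoen~\cite{gs} to these actions. Its depth lies in that theorem, which needs the existence, regularity and pluriharmonicity of equivariant harmonic maps to trees, and then a study of the resulting singular foliations. The other approaches to such actions that we know of use harmonic maps to the infinite dimensional hyperbolic space (see~\cite{delzantpy} and~\cite[Remark 1]{py}) or potential theory on infinite covers~\cite{delzantgromov,cubulable,nr}.

The proof below needs none of this. Directly from the presentation of $W$, we write down finitely many sequences of homomorphisms to free groups, defined on smaller and smaller subgroups of finite index. Together they detect every element of infinite order, up to taking powers. We pull these sequences back by $\varphi$. If a sequence has only cyclic images, it is accounted for by the abelianization. Otherwise one of its terms has a non-Abelian image, and the Castelnuovo--de Franchis theorem gives a fibration. The main observation is that {\it this one fibration controls all the later terms of the sequence}, because a free group has no nontrivial finitely generated normal subgroup of infinite index.

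Several ingredients have a long history. Recording the walls crossed by a path, in order to map a finite index subgroup to a free group, goes back to Millson~\cite{millson} and Lubotzky~\cite{lubotzky}. For Coxeter groups and their subgroups see Gonciulea~\cite{gonciulea}, Margulis and Vinberg~\cite{mv} and Noskov and Vinberg~\cite{nv}. Similar words, with values in right-angled groups, underlie the embedding theorem of Haglund and Wise~\cite{hw} and appear explicitly in Genevois~\cite[Appendix A]{genevois}. Our Lemma~\ref{defined} is an algebraic form of the disjointness property of walls used in~\cite{draja,janusz,py}, and the use of a tower of subgroups recalls Agol's RFRS condition~\cite{agol}. Proposition~\ref{fibration} is a form of the theorem of Siu, Beauville and Catanese~\cite{siu,cat91}, and Catanese~\cite[\S 3]{cat03} already applied the above property of free groups to kernels of fibrations. What we add is the way these ideas are combined. All the statements just mentioned that we use are proved below.

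Section~\ref{background} collects the classical material. In Section~\ref{proofs} we construct the homomorphisms to free groups and prove Theorem~\ref{kc}.


\section{Coxeter groups, free groups and fibrations}\label{background}

A {\it Coxeter group} $W$ is generated by a finite set $S$ of involutions, with defining relations $(st)^{m_{s,t}}=1$ for all $s,t\in S$ such that the order $m_{s,t}$ of $st$ is finite. By a theorem of Tits, $W$ has a faithful finite dimensional real representation~\cite[\S\S 5.3--5.4]{humphreys}. Hence it is residually finite (Malcev) and has a torsion-free subgroup of finite index (Selberg).

We write $\ell$ for the word length on $W$. As in~\cite[Ch.~IV, \S 1]{bourbaki}, we attach to a word $s_1\cdots s_l$ in the alphabet $S$ its {\it sequence of reflections}
$$r_j=(s_1\cdots s_{j-1})\,s_j\,(s_1\cdots s_{j-1})^{-1}\qquad(1\le j\le l).$$
For $i<j$, multiplying $s_1\cdots s_l$ on the left by $r_ir_j$ deletes the letters $s_i$ and $s_j$. So the $r_j$ are pairwise distinct if the word has minimal length.

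About free groups, we use that their subgroups are free, and the following result of Schreier.

\begin{lemma}\label{schreier}
Let $F$ be a free group and $M$ a finitely generated normal subgroup of infinite index. Then $M=\{1\}$.
\end{lemma}
{\it Proof.} View $F$ as the fundamental group of a bouquet of circles and consider the cover associated to $M$. If $M\ne\{1\}$, the embedded circles in this graph form a nonempty set, which is finite since $M$ is finitely generated. The deck group $F/M$ acts freely on the finitely many vertices of these circles, so it is finite.\hfill$\Box$

\medskip

Now let $Y$ be a compact K\"ahler manifold. Besides the Hodge decomposition, we rely on two standard facts.

\begin{itemize}
\item[(a)] (Castelnuovo--de Franchis; see~\cite[Ch.~2]{abckt} or~\cite{cat91}.) Let $\alpha,\beta$ be linearly independent holomorphic $1$-forms on $Y$ with $\alpha\wedge\beta=0$. Then they are pullbacks of holomorphic $1$-forms by a surjective holomorphic map with connected fibers $p:Y\to B$, where $B$ is a compact Riemann surface of genus at least $2$.

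\item[(b)] (See~\cite{cko}, or Definition 4.1 and the proof of Lemma 4.2 in~\cite{cat03}.) Given such a map $p$, attach to each point of $B$ the greatest common divisor of the multiplicities of the components of its fiber. This defines a hyperbolic $2$-orbifold $\Sigma$ for which $p:Y\to\Sigma$ is a fibration, and the kernel of $p_\ast:\pi_1(Y)\to\pi_1^{orb}(\Sigma)$ is the image of the fundamental group of a smooth fiber. In particular this kernel is finitely generated.
\end{itemize}

\begin{prop}\label{fibration}
Let $f:\pi_1(Y)\to F$ be a surjection onto a non-Abelian free group. There is a fibration $p$ of $Y$ onto a hyperbolic $2$-orbifold such that $\ker p_\ast$ is finitely generated and contained in $\ker f$.
\end{prop}
{\it Proof.} Pull back two linearly independent homomorphisms $\chi,\chi':F\to\R$ to classes $a,b\in H^1(Y,\R)$. These classes are linearly independent, and $a\cup b=0$ because $H^2(F,\R)=0$. Write $a=[\alpha+\bar\alpha]$ and $b=[\beta+\bar\beta]$ with $\alpha,\beta$ holomorphic. The $(2,0)$-part of $a\cup b=0$ gives $\alpha\wedge\beta=0$. If we had $\beta=z\alpha$ with $z\in\C$, then $z$ would not be real, and $a\cup b=(\bar z-z)[\alpha\wedge\bar\alpha]$ would be nonzero, since $i\int_Y\alpha\wedge\bar\alpha\wedge\omega^{\dim Y-1}>0$ for a K\"ahler form $\omega$. So (a) and (b) apply and give a fibration $p$ with $\ker p_\ast$ finitely generated. The class $a$ vanishes on the fibers of $p$, hence $f(\ker p_\ast)\subset\ker\chi$. Thus $f(\ker p_\ast)$ has infinite index in $F$, and it is trivial by Lemma~\ref{schreier}.\hfill$\Box$


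\section{Proofs}\label{proofs}

Fix a torsion-free normal subgroup $K$ of finite index in $W$. We call its finitely many cosets {\it colors}. Let $c$ be a color and let $H\subset K$ be a normal subgroup of finite index of $W$. Denote by $U_{H,c}$ the free product of groups of order $2$ with one generator $x_{rH}$ for each coset $rH\subset c$, and by $|\cdot|$ the word length on $U_{H,c}$. If $w\in W$ is represented by a word with sequence of reflections $r_1,\ldots,r_l$, we keep only the reflections of color $c$ and set
$$u_{H,c}(w)=\prod_{j\,:\,r_j\in c}x_{r_jH}\ \in\ U_{H,c},$$
the product being taken in increasing order of $j$.

\begin{lemma}\label{defined}
The element $u_{H,c}(w)$ does not depend on the word representing $w$.
\end{lemma}
{\it Proof.} Two words for $w$ differ by insertions and deletions of subwords $(st)^m$ with $m=m_{s,t}<\infty$, the case $s=t$ included. Insert such a subword after a prefix representing $v\in W$. In the sequence of reflections this inserts the block
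$$\rho_1,\ldots,\rho_m,\rho_1,\ldots,\rho_m,\qquad\rho_j=v(st)^{j-1}sv^{-1},$$
and changes no other term. For $1\le i<j\le m$, the element $\rho_i\rho_j^{-1}=v(st)^{i-j}v^{-1}$ is nontrivial and of finite order, so it is not in $K$. Therefore at most one of $\rho_1,\ldots,\rho_m$ has color $c$, and the block contributes either nothing or the square of a generator.\hfill$\Box$

\medskip

Conjugation by $g\in K$ preserves each color. So $K$ acts on $U_{H,c}$ by permuting the generators, $g\cdot x_{rH}=x_{grg^{-1}H}$. Concatenating words, we get
\begin{equation}\label{cocycle}
u_{H,c}(gw)=u_{H,c}(g)\,\bigl(g\cdot u_{H,c}(w)\bigr)\qquad(g\in K,\ w\in W).
\end{equation}
Since $H$ acts trivially, $u_{H,c}$ is a homomorphism on $H$. For $H=K$, this homomorphism counts the reflections of color $c$ modulo $2$. These counts are therefore all even on a finite index subgroup $K'$ of $K$.

By residual finiteness, we can choose finite index normal subgroups $W_0\supset W_1\supset\cdots$ of $W$, contained in $K'$, with trivial intersection. Write $u_{n,c}$ for $u_{W_n,c}$ and let $\psi_{n,c}$ be its restriction to $W_n$. The homomorphism $\psi_{n,c}$ takes its values among the elements of even length of $U_{W_n,c}$. These form a {\it free} group, with basis the products $xx'$, where $x$ is a fixed generator and $x'$ runs over the other ones. For $n'\ge n$, the substitution $x_{rW_{n'}}\mapsto x_{rW_n}$ sends $u_{n',c}(w)$ to $u_{n,c}(w)$. Hence
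\begin{equation}\label{nested}
\ker\psi_{n',c}\subset\ker\psi_{n,c}\qquad(n'\ge n).
\end{equation}

\begin{lemma}\label{detect}
Let $g\in K$, $g\ne1$. For every large enough $n$, there is a color $c$ such that no positive power of $g$ lies in $\ker\psi_{n,c}$.
\end{lemma}
{\it Proof.} As $g$ has infinite order, the lengths $\ell(g^{2^i})$ are unbounded. So some $h=g^{2^i}$ satisfies $\ell(h^2)>\ell(h)$. The reflections of a minimal word for $h^2$ are pairwise distinct, and they remain so modulo $W_n$ for $n$ large. There is then no cancellation in the products defining the $u_{n,c}(h^2)$, and
$$\sum_c|u_{n,c}(h^2)|=\ell(h^2)>\ell(h)\ge\sum_c|u_{n,c}(h)|.$$
Choose $c$ with $|u_{n,c}(h^2)|>|u_{n,c}(h)|$ and put $y=u_{n,c}(h)$. By~\eqref{cocycle},
$$u_{n,c}(h^k)=y\,(h\cdot y)\cdots(h^{k-1}\cdot y)\qquad(k\ge1).$$
Let $d$ be the number of pairs of letters that cancel in $y\,(h\cdot y)$. The choice of $c$ means that $2|y|-2d>|y|$, that is $2d<|y|$. Since $h$ permutes the generators, exactly $d$ pairs cancel between any two consecutive factors above, and the middle of each factor survives. So $u_{n,c}(h^k)\neq1$ for all $k\ge1$. If $g^k$ were in $\ker\psi_{n,c}$, its power $h^k$ would be as well, a contradiction.\hfill$\Box$

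\medskip

{\it Proof of Theorem~\ref{kc}.} Put $\Gamma_n=\varphi^{-1}(W_n)$ and $f_{n,c}=\psi_{n,c}\circ\varphi$, and let $F_{n,c}$ be the free group $f_{n,c}(\Gamma_n)$. By~\eqref{nested}, for $n'\ge n$ the restriction of $f_{n,c}$ to $\Gamma_{n'}$ induces a homomorphism
\begin{equation}\label{down}
F_{n',c}\to F_{n,c},
\end{equation}
whose image has finite index. So if $F_{n,c}$ is nontrivial, or non-Abelian, then so is $F_{n',c}$. There are finitely many colors. After discarding finitely many of the $W_n$ and renumbering, we may thus assume that for each $c$ the groups $F_{n,c}$ $(n\ge0)$ are all trivial, all infinite cyclic, or all non-Abelian.

Let $X_0$ be the cover of $X$ with fundamental group $\Gamma_0$. If $F_{0,c}$ is Abelian, let $L_c=[\Gamma_0,\Gamma_0]$. Otherwise, Proposition~\ref{fibration} applied to $f_{0,c}$ gives a fibration $p_c:X_0\to\Sigma_c$, and we let $L_c$ be the finitely generated group $\ker(p_c)_\ast$. In both cases $L_c$ is normal in $\Gamma_0$ and $f_{0,c}(L_c)=\{1\}$.

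\begin{lemma}\label{alllevels}
For all $n$ and $c$, the group $M=f_{n,c}(L_c\cap\Gamma_n)$ is trivial.
\end{lemma}
{\it Proof of the lemma.} We may assume that $F_{n,c}$, hence also $F_{0,c}$, is nontrivial. The subgroup $M$ is normal in $F_{n,c}$. It has infinite index, because it is killed by the homomorphism $F_{n,c}\to F_{0,c}$ of~\eqref{down}, whose image is infinite. It is finitely generated: either $F_{n,c}$ is cyclic, or $L_c\cap\Gamma_n$ has finite index in the finitely generated group $\ker(p_c)_\ast$. Lemma~\ref{schreier} applies.\hfill$\Box$

\medskip

Now let $\gamma$ be in the kernel of
$$\Gamma_0\to(\Gamma_0)_{\rm ab}\times\prod_{c}\pi_1^{orb}(\Sigma_c),$$
where the product is over the colors with $F_{0,c}$ non-Abelian. Then $\gamma$ lies in every $L_c$. For each $n$, some positive power $\gamma^k$ lies in $\Gamma_n$, and Lemma~\ref{alllevels} gives $\varphi(\gamma)^k\in\ker\psi_{n,c}$ for all colors $c$. By Lemma~\ref{detect}, $\varphi(\gamma)=1$.\hfill$\Box$

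\begin{rem}
One cannot work with a single value of $n$. If $W$ is a cocompact reflection group of the hyperbolic plane, then $W_n$ is the fundamental group of a closed hyperbolic surface. It does not embed in a finite product of free groups, so the $\psi_{n,c}$ have a nontrivial common kernel for each fixed $n$. Lemma~\ref{alllevels} is what allows us to use all values of $n$ while staying on the single cover $X_0$.
\end{rem}


\end{document}
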